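# Sharp localization rates and convergence of designs in peridynamic free-material optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evgrafov recently identified the vanishing-horizon limits of free-material optimization for bond-based nonlocal $p$-diffusion, for a constant kernel and without a rate. We prove that the relative error of the optimal value is $O(\delta)$ in the horizon $\delta$, on every bounded Lipschitz domain and for every $L^q$ source. The constant is independent of the material fraction, so one estimate covers the sparse, intermediate and saturated regimes. It is also the same for all radial kernels, and anisotropic kernels are allowed. For radial kernels and a fixed fraction, the error has order exactly $\delta$ if the limiting flux crosses the boundary, and is $o(\delta)$ otherwise.

We then answer Evgrafov's question about the convergence of optimal designs. Below saturation, they converge in $L^1$, with a rate, to a unique design taking only the values $0$ and $1$. For every positive limiting fraction, the optimal fluxes converge in $L^q$.

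The main tool is a positive band-limited mollifier. It bounds the local energy of a smoothed state by the nonlocal energy of the original state, with constant one.

## 1. Introduction

In free-material optimization (FMO) the constitutive law itself is designed, subject to a resource constraint. In bond-based peridynamics this amounts to choosing a conductivity for every bond. Schematically, for $1<p<\infty$ one solves

$$
\min_{a}\ \sup_{u|_{\mathbb R^d\setminus\Omega}=0}\left\{\int_\Omega fu-\frac1p\iint_{|x-x'|<\delta}a(x,x')\,\rho_\delta(x-x')\frac{|u(x)-u(x')|^p}{|x-x'|^p}\,dx\,dx'\right\}.
$$

Here $0\le a\le1$, and the budget suffices to fill a fraction $\theta$ of the bonds.

Evgrafov [Evg26, Theorem 3.5] proved that, for a constant kernel, the normalized optimal values converge as $\delta\downarrow0$ and $\theta_\delta\to\theta\in[0,\infty)$, and that optimal states accumulate at optimal states of a local problem. His proof rests on the compactness and $\Gamma$-convergence theory of [BBM01, Pon04a, Pon04b] and gives no rate. Convergence of the designs and the treatment of other kernels are left open in [Evg26, Section 5.4]. We ask: *how accurate is the local problem, and does it predict the optimal material as well as the optimal value?*

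Several works address related questions. Localization of design problems with one-point design variables is studied in [EB21, SE23, MSS24]. For linear nonlocal diffusion with a fixed coefficient, Han, Scott and Tian [HST26] obtain errors $O(\delta^{1/2})$ in the energy norm and $O(\delta)$ in $L^2$, on $C^{1,1}$ domains with an $H^2$ local solution. Chambolle, Novaga and Pagliari [CNP19] find the $\delta^2$-term of nonlocal energies with strongly convex integrands, which is finite only on $H^2(\mathbb R^d)$. Mollifiers tailored to quadratic energies are used in [BIK14, BCM+24]. In the present problem the effective integrand vanishes on a whole interval of strains, and we assume no regularity of the optimal states.

Let $I_\delta(\theta)$ and $I_0(\theta)$ denote the nonlocal and local optimal values. Our main result, Theorem 3.7, is

$$
(1-C\delta)\,I_\delta(\theta)\le I_0(\theta)\le I_\delta(\theta)\qquad\text{for all }\theta>0,
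$$

with $C$ independent of $\theta$. Theorem 3.9 determines when the order $\delta$ is attained. Theorem 4.3 and Proposition 4.4 give the following picture for the optimal designs, with a saturation level $\theta_*\in(0,1]$:

$$
\begin{array}{lcl}
\theta_\delta\to0&\Longrightarrow&\text{accumulation at optimal mass distributions aligned with the flux},\\
\theta_\delta\to\theta\in(0,\theta_*)&\Longrightarrow&L^1\text{-convergence, with a rate, to a unique 0–1 design},\\
\theta_\delta\to\theta\in[\theta_*,\infty)&\Longrightarrow&\text{saturation of all bonds strained by the }p\text{-Dirichlet solution}.
\end{array}
$$

A difference quotient is the average of a derivative over a bond. Our argument undoes this average with a positive kernel. For finitely many bond vectors, box splines do this [BHR93]. We construct one mollifier that works for all short bonds at once, and then show that its tails can be cut off at no cost in energy.

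Section 2 sets up the problem. Section 3 proves the estimates for values and states, and Section 4 treats designs and fluxes. Section 5 interprets the results and lists what remains open. Appendix A contains a standard deformation of Lipschitz domains.

## 2. Problem setup

### 2.1 Notation and conventions

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $1<p<\infty$, $q=p/(p-1)$ and $0\ne f\in L^q(\Omega)$. Functions on $\Omega$ are extended by zero. We put $\Omega_r=\Omega+B_r$, $Q=\Omega_1$, and

$$
m_0=\max\{\langle f,v\rangle:\ \operatorname{Lip}(v)\le1,\ v=0\text{ outside }\Omega\},\qquad 0<m_0\le C\|f\|_q .
$$

The unit ball $B$ carries the *normalized* Lebesgue measure $dz$, and $\nu$ is the uniform probability measure on $\mathbb S^{d-1}$. We write $\hat z=z/|z|$ and $Z=\mathbb R^d\times B$. Functions of $x$ alone or of $z$ alone are regarded as functions on $Z$.

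### 2.2 Bond-based operators

The point $(x,z)\in Z$ labels the bond with midpoint $x$ and vector $\delta z$. Set

$$
\Delta_hu(x)=\frac{u(x+h/2)-u(x-h/2)}{|h|},\qquad D_\delta u(x,z)=\Delta_{\delta z}u(x),\qquad D_0u(x,z)=\nabla u(x)\cdot\hat z .
$$

The average along bonds is

$$
M_\delta g(x,z)=\int_{-1/2}^{1/2}g(x+\tau\delta z,z)\,d\tau .
$$

It is self-adjoint, and $M_\delta g\to g$ in $L^r(Z)$ for $g\in L^r(Z)$, $1\le r<\infty$. For $v\in W^{1,p}(\mathbb R^d)$,

$$
D_\delta v=M_\delta D_0v,\qquad\text{hence}\qquad|D_\delta v|^p\le M_\delta|D_0v|^p. \tag{2.1}
$$

### 2.3 Standing assumption and the design problem

The kernel $\rho_\delta$ is proportional to $w(\cdot/\delta)$, where $w$ satisfies:

**(A)** $w:B\to[0,\infty)$ is even, integrable and not a.e. zero. There are $\Lambda\ge1$ and $\lambda\in(0,1]$ such that $w(z)\le\Lambda w(z')$ whenever $|z'|=\lambda|z|$.

Every nonzero integrable radial kernel satisfies (A) with $\Lambda=\lambda=1$. Every bounded even kernel that is bounded away from zero near the origin also satisfies (A). Unless stated otherwise, the constants $C,c,\delta_0>0$ depend only on $d,p,\Omega,\Lambda,\lambda$. We always take $\delta\le\delta_0$.

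For $\theta>0$, the admissible occupations are

$$
\mathcal A_\theta=\Big\{a\in L^\infty(Z):\ 0\le a\le1,\ \int_Za\le\theta|\Omega|\Big\}.
$$

Let $X_0=W_0^{1,p}(\Omega)$ and, for $\delta>0$, let $X_\delta=\{u\in L^p(\Omega):w|D_\delta u|^p\in L^1(Z)\}$. For $\delta\ge0$, the compliance and the optimal value are

$$
c_\delta(a)=\sup_{u\in X_\delta}\Big\{\langle f,u\rangle-\frac1p\int_Zaw|D_\delta u|^p\Big\},\qquad I_\delta(\theta)=\min_{a\in\mathcal A_\theta}c_\delta(a).
$$

The minimum is attained by weak-star compactness and lower semicontinuity. Symmetrizing $a$ in $z$ does not change $c_\delta(a)$, so we need not impose symmetry.

The case treated in [Evg26] is $w\equiv1$. Let $E_\delta=\{(x,x')\in\Omega_\delta^2:|x-x'|<\delta\}$ and $V_\delta=|E_\delta|/|B_\delta|\in[|\Omega|,|\Omega_\delta|]$. A change of variables shows that the normalized values of that paper are

$$
i_\delta(\theta)=\Big(\frac{\theta V_\delta}{|\Omega_\delta|^2}\Big)^{q-1}I_\delta\Big(\frac{\theta V_\delta}{|\Omega|}\Big),\qquad i_0(\theta)=\Big(\frac{\theta}{|\Omega|}\Big)^{q-1}I_0(\theta). \tag{2.2}
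$$

## 3. Reduced state energies and their rate of localization

### 3.1 Elimination of the occupation density

Define

$$
\mathcal T_\theta(g)=\sup_{a\in\mathcal A_\theta}\int_Zag\quad(g\ge0),\qquad N(G)=\mathcal T_\theta(w|G|^p)^{1/p},\qquad\beta=N(\mathbf 1_Q)\in(0,\infty).
$$

The functional $N$ is a seminorm, monotone in $|G|$.

The expression defining $c_\delta$ is affine and weak-star continuous in $a$ on the compact convex set $\mathcal A_\theta$, and it is concave and continuous in $u$. As in [Evg26, Proposition 3.2], Sion's minimax theorem [Sio58] therefore gives

$$
I_\delta(\theta)=\sup_{u\in X_\delta}\Big\{\langle f,u\rangle-\frac1pN(D_\delta u)^p\Big\}. \tag{3.1}
$$

Maximizers $u_\delta$ are called *optimal states*. By homogeneity,

$$
\langle f,u_\delta\rangle=N(D_\delta u_\delta)^p=qI_\delta,\qquad\langle f,u\rangle\le(qI_\delta)^{1/q}N(D_\delta u)\quad(u\in X_\delta). \tag{3.2}
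$$

For $\theta\le\theta'$ we have $\mathcal T_\theta\le\mathcal T_{\theta'}\le(\theta'/\theta)\mathcal T_\theta$, and so

$$
I_\delta(\theta')\le I_\delta(\theta)\le(\theta'/\theta)^{q-1}I_\delta(\theta'). \tag{3.3}
$$

The next two lemmas are forms of the classical bathtub and majorization principles; compare [Evg26, Lemma 3.1].

**Lemma 3.1 (Thresholds).** *For $0\le g\in L^1(Z)$,*

$$
\mathcal T_\theta(g)=\min_{t\ge0}\Big\{\theta|\Omega|t+\int_Z(g-t)_+\Big\}.
$$

*Call a minimizer $t$ a threshold of $g$. Then $\mathbf 1_{\{g>t\}}\in\mathcal A_\theta$, and for all $b\in L^1(Z)$ with $0\le b\le1$,*

$$
\mathcal T_\theta(g)-\int_Zbg=\int_Z|g-t|\,|b-\mathbf 1_{\{g>t\}}|+t\Big(\theta|\Omega|-\int_Zb\Big). \tag{3.4}
$$

*Proof.* We have $(g-t)_+-b(g-t)=|g-t||b-\mathbf 1_{\{g>t\}}|$. Hence (3.4) holds for every $t\ge0$ if $\mathcal T_\theta(g)$ is replaced by the expression in braces.

The right side of (3.4) is nonnegative for $b\in\mathcal A_\theta$. To make it vanish, take the least $t\ge0$ with $|\{g>t\}|\le\theta|\Omega|$. Let $b$ fill $\{g>t\}$ and, if $t>0$, enough of $\{g=t\}$ to exhaust the budget. Finally, at any minimizer the right derivative $\theta|\Omega|-|\{g>t\}|$ is nonnegative. ∎

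**Lemma 3.2 (Majorization).** *Let $K$ be a positive linear operator with $K1\le A$ and $\int_ZKg\le A\int_Zg$ for all $g\ge0$. Then $\mathcal T_\theta(Kg)\le A\,\mathcal T_\theta(g)$ for $0\le g\in L^1(Z)$.*

*Proof.* Let $t$ be a threshold of $g$. Integrate $Kg\le At+K(g-t)_+$ against $a\in\mathcal A_\theta$. ∎

We call $K$ *substochastic* if $A=1$. Examples are $M_\delta$ and

$$
Sg(x,z)=\lambda^d\int g(x,\lambda|z|s)\,d\nu(s),\qquad P_Qg(x,z)=\frac{\mathbf 1_Q(x)}{|Q|}\int_Qg(y,z)\,dy .
$$

The operator $S$ is substochastic in $z$ for each fixed $x$. Assumption (A) gives

$$
w(z)\int|G(x,\lambda|z|s)|^p\,d\nu(s)\le\Lambda\lambda^{-d}\,S(w|G|^p)(x,z). \tag{3.5}
$$

Also, (2.1) and Lemma 3.2 give

$$
N(D_\delta v)\le N(D_0v)\quad(v\in X_0),\qquad\text{hence}\qquad I_0(\theta)\le I_\delta(\theta). \tag{3.6}
$$

We now turn to the reverse inequality.

### 3.2 A mollifier that can be deconvolved along every bond

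Fix $n=d+dq+1$ and $k(y)=(1+|y|)^{-n}$.

**Lemma 3.3 (Positive deconvolution).** *There are $\epsilon_0\in(0,1]$, a smooth radial probability density $\eta$ with $ck\le\eta\le Ck$, and probability densities $\eta^h$, $0<|h|\le\epsilon_0$, such that*

$$
\tfrac12\eta\le\eta^h\le\tfrac32\eta,\qquad\nabla(\eta*u)\cdot\hat h=\eta^h*\Delta_hu\quad\text{for all }u\in L^p(\mathbb R^d).
$$

*Proof.* Choose a nonzero radial Schwartz function $\varphi\ge0$ whose Fourier transform $\mathcal F\varphi$ is supported in $B_1$. For example, take the squared modulus of a radial Schwartz function with spectrum in $B_{1/2}$. Normalize $\varphi$ so that $\eta=\varphi*k$ has integral one. The inequalities

$$
k(x)k(y)\le k(x-y)\le k(x)/k(y)
$$

give $ck\le\eta\le Ck$.

Averaging over the segment $[-h/2,h/2]$ has the Fourier multiplier $j(h\cdot\xi/2)$, where $j(\tau)=\sin\tau/\tau$. This does not vanish for $|h|,|\xi|\le1$. Define

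$$
\mathcal F\varphi^h(\xi)=\frac{\mathcal F\varphi(\xi)}{j(h\cdot\xi/2)},\qquad\eta^h=\varphi^h*k .
$$

Then $\varphi^h$ is real and $\int\eta^h=1$. Moreover, $\varphi^h\to\varphi$ in the Schwartz space as $h\to0$. Therefore, for small $|h|$,

$$
|\eta^h-\eta|\le k\int\frac{|\varphi^h-\varphi|}{k}\le\tfrac12\eta .
$$

By construction, $\eta$ is the segment average of $\eta^h$. Hence $\nabla(\eta*u)\cdot\hat h=\Delta_h(\eta^h*u)=\eta^h*\Delta_hu$. ∎

From now on $\ell=\delta/\epsilon_0$ and $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$.

**Lemma 3.4 (Estimates uniform in the budget).** *Let $v\in W^{1,p}(\mathbb R^d)$ vanish outside $Q$, and let $u\in X_\delta$. Then*

$$
N(|\nabla v|)+\beta\|\nabla v\|_p\le CN(D_0v),\qquad\beta\|u-\eta_\ell*u\|_p\le C\delta N(D_\delta u).
$$

*Proof.* The integral $\int|\xi\cdot s|^pd\nu(s)$ is a positive constant times $|\xi|^p$. So (3.5) gives $w|\nabla v|^p\le CS(w|D_0v|^p)$. Applying $P_Q$ gives $\|\nabla v\|_p^p\,w\mathbf 1_Q\le CP_QS(w|D_0v|^p)$. Lemma 3.2 now yields the first estimate.

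For the second we use spherical averaging, in the spirit of [Pon04b]. Let

$$
\omega(\rho)=\int\|u(\cdot+\rho s)-u\|_p\,d\nu(s).
$$

This function is subadditive. Since $d\ge2$, every vector of length $\rho\le r$ is a sum of two vectors of length $r$. Averaging over rotations gives $\omega(\rho)\le2\omega(r)$ for such $\rho$. Hence $\omega(\rho)\le(\rho/r+2)\omega(r)$ for all $\rho$. As $\eta$ is radial, for $0<r\le\delta$,

$$
\|u-\eta_\ell*u\|_p^p\le\Big(\int\eta_\ell(y)\,\omega(|y|)\,dy\Big)^p\le C\delta^p\int\|\Delta_{rs}u\|_p^p\,d\nu(s).
$$

Take $r=\lambda\delta|z|$. Since $D_\delta u$ vanishes outside $Q\times B$, (3.5) gives

$$
\|u-\eta_\ell*u\|_p^p\,w\mathbf 1_Q\le C\delta^pP_QS(w|D_\delta u|^p).
$$

Apply Lemma 3.2. ∎

### 3.3 Comparison of the reduced energies

For a constant $R\ge2$, to be fixed below, put

$$
T_\delta u=\chi\cdot(\eta_\ell*u),\qquad\chi=\min\Big\{1,\Big(2-\frac{\operatorname{dist}(\cdot,\Omega)}{R\ell}\Big)_+\Big\}.
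$$

The function $T_\delta u$ is Lipschitz. It equals $\eta_\ell*u$ on $\Omega_{R\ell}$ and vanishes outside $\Omega_{2R\ell}$.

**Proposition 3.5 (Comparison with constant one).** *There is $R=R(d,p,\Lambda,\lambda)$ such that, for all $\theta>0$ and $u\in X_\delta$,*

$$
N(D_0T_\delta u)\le N(D_\delta u).
$$

*No regularity of $\partial\Omega$ is needed.*

*Proof.* We find a substochastic $K$ with $w|D_0T_\delta u|^p\le Kg$, where $g=w|D_\delta u|^p$. This assertion is scale invariant, so we may take $\ell=1$ and $\delta=\epsilon_0$. Constants in this proof do not depend on $R$ or $\Omega$. Write $v=\eta*u$ and define the substochastic operator

$$
Pg(x,z)=\big(\eta^{\delta z}*g(\cdot,z)\big)(x).
$$

*Points near $\Omega$.* For $x\in\Omega_R$, Lemma 3.3 and Jensen's inequality give

$$
w|D_0T_\delta u|^p\le Pg. \tag{3.7}
$$

*A Poincaré inequality along rays.* Let $x\notin\Omega_R$, so that $u=0$ on $B_R(x)$. Fix $0<r\le\epsilon_0$ and set $G=\int|\Delta_{rs}u|\,d\nu(s)$. Then $G=0$ on $B_{R/2}(x)$. We claim that

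$$
\int_{B_\rho(x)}|u|\le C\rho\,(\rho/R)^{d-1}\int_{B_\rho(x)}G\qquad(\rho\ge R). \tag{3.8}
$$

Let $y\in B_\rho(x)\setminus B_R(x)$. The directions $s$ for which the ray $y+\mathbb R_+s$ meets $B_{R/2}(x)$ have $\nu$-measure at least $c(R/\rho)^{d-1}$. For such $s$ there is an integer $m\le3\rho/r$ with $y+mrs\in B_R(x)$. The segment from $y$ to this point lies in $B_\rho(x)$. Telescoping gives

$$
|u(y)|\le r\sum_{0\le i<3\rho/r}\big(\mathbf 1_{B_\rho(x)}|\Delta_{rs}u|\big)\big(y+(i+\tfrac12)rs\big).
$$

Integrate over these directions, enlarge the integral on the right to the whole sphere, and then integrate in $y$. This proves (3.8).

*Points far from $\Omega$.* For the same $x$, (3.8) and Fubini's theorem give

$$
|v(x)|\le C\int_R^\infty\rho^{-n-1}\int_{B_\rho(x)}|u|\,dy\,d\rho\le CR^{1-d}\int_{|y|\ge R/2}|y|^{d-n}G(x+y)\,dy .
$$

Lemma 3.3 also gives $|\nabla v(x)|\le d\int|\nabla v(x)\cdot s|\,d\nu(s)\le C(k*G)(x)$. Since $|\nabla\chi|\le1/R$, for a.e. $x\notin\Omega_R$ we obtain

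$$
|\nabla T_\delta u(x)|\le C\int_{|y|\ge R/2}(|y|/R)^d\,G(x+y)\,|y|^{-n}\,dy .
$$

Because $n>d+dq$, we have $\int_{|y|\ge R/2}(|y|/R)^{dq}|y|^{-n}dy=CR^{d-n}$. Moreover, $|y|^{-n}\le C\eta^{rs}(y)$ for $|y|\ge1$. Hölder's inequality therefore yields

$$
|\nabla T_\delta u(x)|^p\le CR^{-(n-d)(p-1)}\int\big(\eta^{rs}*|\Delta_{rs}u|^p\big)(x)\,d\nu(s).
$$

Take $r=\lambda\delta|z|$ and use (A). For $R$ large enough, we get

$$
w|D_0T_\delta u|^p\le CR^{-(n-d)(p-1)}\Lambda\lambda^{-d}\,SPg\le SPg\qquad(x\notin\Omega_R). \tag{3.9}
$$

*Conclusion.* The operator $S$ acts at fixed $x$. Hence $K=(\mathbf 1_{\Omega_R}+\mathbf 1_{\mathbb R^d\setminus\Omega_R}S)P$ is substochastic. Now (3.7), (3.9) and Lemma 3.2 finish the proof. ∎

**Proposition 3.6 (Restoring the boundary condition).** *There are linear maps $\Pi_\delta:L^p(\Omega)\to W^{1,p}_0(\Omega)$, independent of $\theta$, such that for $u\in X_\delta$,*

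$$
N(D_0\Pi_\delta u)\le(1+C\delta)N(D_\delta u),\qquad\beta\|u-\Pi_\delta u\|_p\le C\delta N(D_\delta u).
$$

*Proof.* Let $\Phi=\mathrm{id}+2R\ell\,Y$, with $Y$ from Lemma A.1. Put $v=T_\delta u$ and $\Pi_\delta u=v\circ\Phi$. This function is Lipschitz and vanishes outside $\Omega$. The chain rule gives

$$
|D_0\Pi_\delta u|\le|D_0v|\circ\Phi+C\delta\,|\nabla v|\circ\Phi .
$$

Composition with $\Phi$ in the variable $x$ satisfies the hypothesis of Lemma 3.2 with $A=1+C\delta$. Lemma 3.4 and Proposition 3.5 then give the first estimate.

For the second, note that $v=\eta_\ell*u$ on $\Omega$ and $\|v\circ\Phi-v\|_p\le C\delta\|\nabla v\|_p$. Use Lemma 3.4 and Proposition 3.5 again. ∎

These estimates and Poincaré's inequality give $\beta\|u\|_p\le CN(D_\delta u)$. Optimal states therefore exist for $0\le\delta\le\delta_0$, by the direct method.

### 3.4 The uniform rate

**Theorem 3.7 (Localization of optimal values and states).** *Assume* (A). *There are $C,\delta_0>0$, depending only on $d,p,\Omega,\Lambda,\lambda$, with the following property. Put $C_f=C\|f\|_q/m_0$. For all $0<\delta\le\delta_0$ and all $\theta>0$,*

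$$
(1-C_f\delta)\,I_\delta(\theta)\le I_0(\theta)\le I_\delta(\theta).
$$

*If $u_\delta$ is an optimal nonlocal state, then $v_\delta=\Pi_\delta u_\delta\in W_0^{1,p}(\Omega)$ satisfies*

$$
\langle f,v_\delta\rangle-\frac1pN(D_0v_\delta)^p\ge(1-C_f\delta)I_\delta(\theta),\qquad\|u_\delta-v_\delta\|_p\le C\delta\,\frac{I_\delta(\theta)^{1/p}}{\beta}.
$$

*Proof.* The bound on $u_\delta-v_\delta$ follows from Proposition 3.6 and (3.2).

Every competitor $v$ in the definition of $m_0$ has $N(D_0v)\le\beta$. So (3.2) and (3.6) give $m_0\le\beta(qI_0)^{1/q}\le\beta(qI_\delta)^{1/q}$. It follows that

$$
|\langle f,u_\delta-v_\delta\rangle|\le C\delta\|f\|_q\frac{I_\delta^{1/p}}\beta\le C\delta\frac{\|f\|_q}{m_0}I_\delta .
$$

Using $q-q/p=1$ and $m_0\le C\|f\|_q$, and enlarging $C$, we conclude that

$$
I_0\ge\langle f,v_\delta\rangle-\frac1pN(D_0v_\delta)^p\ge qI_\delta-C\delta\frac{\|f\|_q}{m_0}I_\delta-\frac qp(1+C\delta)^pI_\delta\ge(1-C_f\delta)I_\delta .
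$$

The remaining inequality is (3.6). ∎

The constants depend on $w$ only through $\Lambda$ and $\lambda$. In particular, a radial profile may change arbitrarily with $\delta$.

**Corollary 3.8.** *In the setting and normalization of* [Evg26], *for all small $\delta$,*

$$
\sup_{\theta>0}\Big|\frac{i_\delta(\theta)}{i_0(\theta)}-1\Big|\le C(d,p,\Omega,f)\,\delta .
$$

*Proof.* Combine Theorem 3.7 with (2.2), (3.3) and $|\Omega_\delta|\le|\Omega|+C\delta$. ∎

### 3.5 The exact order

In this subsection $\theta$ and a radial kernel $w$ are fixed, and constants may depend on all the fixed data. Let $u_0$ be an optimal local state, and let $t$ be a threshold of $g_0=w|D_0u_0|^p$. Set

$$
W(\xi)=\frac1p\int_B\big(w(z)|\xi\cdot\hat z|^p-t\big)_+dz .
$$

If $t>0$, the set $\{z:w(z)|\xi\cdot\hat z|^p=t\}$ is null for every $\xi$. Thus, for any $t\ge0$, the convex function $W$ is $C^1$, with $|\nabla W(\xi)|\le C|\xi|^{p-1}$.

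By Lemma 3.1, $u_0$ maximizes $\langle f,u\rangle-\int W(\nabla u)$. Hence the field

$$
\Sigma=\nabla W(\nabla u_0)=\int_B\mathbf 1_{\{g_0>t\}}\,w\,|D_0u_0|^{p-2}D_0u_0\;\hat z\,dz
$$

solves $-\operatorname{div}\Sigma=f$ in $\Omega$. Its boundary flux is the distribution

$$
\mathcal B(\varphi)=\int_\Omega(f\varphi-\Sigma\cdot\nabla\varphi),\qquad\varphi\in C_c^\infty(\mathbb R^d).
$$

Note that $\mathcal B\ne0$ whenever $\int_\Omega f\ne0$.

**Theorem 3.9 (Exact order).** *If $\mathcal B\ne0$, then $c\delta\le I_\delta(\theta)-I_0(\theta)\le C\delta$ for all small $\delta$. If $\mathcal B=0$, then $I_\delta(\theta)-I_0(\theta)=o(\delta)$.*

*Proof.* *Case $\mathcal B=0$.* Test with $T_\delta u_\delta$, which is smooth near $\overline\Omega$. Hölder's inequality, the admissibility of $\mathbf 1_{\{g_0>t\}}$ and Proposition 3.5 give

$$
\langle f,\eta_\ell*u_\delta\rangle=\int_\Omega\Sigma\cdot\nabla T_\delta u_\delta\le(qI_0)^{1/q}(qI_\delta)^{1/p}.
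$$

Since $\langle f,u_\delta\rangle=qI_\delta$, it suffices to show that $\langle f,u_\delta-\eta_\ell*u_\delta\rangle=o(\delta)$.

The density $\eta$ is even and has finite second moments. So $\|f_1-\eta_\ell*f_1\|_q\le C(f_1)\delta^2$ for $f_1\in C_c^\infty(\Omega)$. By Lemma 3.4,

$$
|\langle f,u_\delta-\eta_\ell*u_\delta\rangle|\le C\delta\|f-f_1\|_q+C(f_1)\delta^2 .
$$

The claim follows by density.

*Case $\mathcal B\neq0$.* Only the lower bound remains to be proved.

*Step 1: bonds that leave $\Omega$ save energy.* Let $\phi=M_\delta\mathbf 1_\Omega$ be the fraction of a bond lying in $\Omega$. Hölder's inequality gives $w|D_\delta u_0|^p\le\phi^{p-1}M_\delta g_0$. Hence

$$
(w|D_\delta u_0|^p-t)_+\le\phi^{p-1}M_\delta(g_0-t)_+ .
$$

Testing (3.1) with $u_0$ and using Lemma 3.1, we get

$$
p(I_\delta-I_0)\ge\int_Z(g_0-t)_+\,M_\delta(1-\phi^{p-1}).
$$

Let $F_x$ be the set of $z\in B$ for which one of the two segments $x\pm[\frac18,1]\delta z$ misses $\Omega$. For $z\in F_x$ and the corresponding sign, $\phi(x\pm\tau\delta z,z)\le\frac12$ when $\tau\in[\frac18,\frac12]$. Therefore

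$$
I_\delta-I_0\ge c\int_\Omega H,\qquad H(x)=\int_{F_x}(g_0(x,z)-t)_+\,dz. \tag{3.10}
$$

*Step 2: most bonds near the boundary leave $\Omega$.* Let $L=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\gamma\delta\}$, with $\gamma>0$ small. Then $|L|\le C\gamma\delta$. Constants below are independent of $\gamma$ and $\delta$.

Choose $r_0>0$ such that $w$ is not a.e. zero on $\{|z|\ge r_0\}$. Let $x\in L$ and apply the cone property (A.1) at a nearest boundary point. If $\gamma\le c_0r_0/16$, then $F_x$ contains a set $\{|z|\ge r_0,\ |\hat z-e_j|\le c_0/2\}$. Since $w$ is radial, this gives

$$
H\ge c|\nabla u_0|^p-t\qquad\text{on }L. \tag{3.11}
$$

Next, cover $L$ by finitely many strips of points $x=(x',\psi(x')-\tau\gamma\delta)$, $0<\tau<C$, in charts where $\Omega$ lies below the graph of a Lipschitz function $\psi$. If $\psi$ is differentiable at $x'$ and $|z_d-\nabla\psi(x')\cdot z'|>8C\gamma$, then $z\in F_x$ for all small $\delta$. The excluded $z$ form a slab of measure $O(\gamma)$. Rademacher's theorem and Fatou's lemma give

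$$
\limsup_{\delta\downarrow0}\frac1{\gamma\delta}\int_L|B\setminus F_x|\,dx\le C\gamma. \tag{3.12}
$$

*Step 3: flux forces a saving.* For every $\epsilon>0$ there is $C_\epsilon$ such that

$$
|\Sigma(x)|\le\epsilon+C_\epsilon\big(H(x)+|B\setminus F_x|\big)\qquad\text{on }L. \tag{3.13}
$$

Where $|\nabla u_0|$ exceeds a large constant, this follows from (3.11). Elsewhere $\Sigma$ is bounded, and we may assume $|\Sigma|\ge\epsilon$. Since $\nabla W=0$ wherever $W=0$, compactness gives $W(\nabla u_0)\ge c_\epsilon>0$. On the other hand,

$$
pW(\nabla u_0)\le H+C\int_{B\setminus F_x}w .
$$

As $w$ is integrable, $H+|B\setminus F_x|$ is bounded below by a positive constant depending on $\epsilon$. This proves (3.13).

*Step 4: conclusion.* Choose $\varphi$ with $|\varphi|\le1$ and $\mathcal B(\varphi)>0$. Let $\zeta=\min\{1,\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega)/(\gamma\delta)\}$. Testing $-\operatorname{div}\Sigma=f$ with $\zeta\varphi$ gives

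$$
\int_\Omega\zeta\,(f\varphi-\Sigma\cdot\nabla\varphi)=\int_L\varphi\,\Sigma\cdot\nabla\zeta\le\frac1{\gamma\delta}\int_L|\Sigma| .
$$

The left side tends to $\mathcal B(\varphi)$. By (3.12) and (3.13),

$$
\mathcal B(\varphi)\le C\epsilon+CC_\epsilon\gamma+C_\epsilon\liminf_{\delta\downarrow0}\frac1{\gamma\delta}\int_LH .
$$

Choose first $\epsilon$ and then $\gamma$ small, and use (3.10). ∎

## 4. Recovery of optimal designs and fluxes

Let $a_\delta$ be any optimal nonlocal occupation and $u_\delta$ any optimal nonlocal state for the same budget. Write

$$
\|G\|_a^p=\int_Za_\delta w|G|^p,\qquad\Psi(u)=\langle f,u\rangle-\frac1p\|D_\delta u\|_a^p .
$$

Then $I_\delta\le\Psi(u_\delta)\le c_\delta(a_\delta)=I_\delta$, so $u_\delta$ maximizes $\Psi$.

### 4.1 Estimates valid in all regimes

We convert a bond design into a local one by spreading each bond along its segment, as in the construction of the peridynamic stress tensor [LS08].

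**Proposition 4.1 (Near-optimality).** *Assume* (A). *For all $\theta>0$, the occupation $M_\delta a_\delta$ belongs to $\mathcal A_\theta$, and*

$$
(1-C_f\delta)\,c_0(M_\delta a_\delta)\le I_0(\theta).
$$

*Every optimal local state $u_0$ satisfies*

$$
\int_Za_\delta w\,|D_\delta(u_\delta-u_0)|^p\le C(C_f\delta)^{\min\{1,p/2\}}I_\delta(\theta).
$$

*Proof.* The operator $M_\delta$ preserves the bounds and the total mass. By (2.1) and self-adjointness,

$$
c_0(M_\delta a_\delta)\le c_\delta(a_\delta)=I_\delta. \tag{4.1}
$$

The first assertion now follows from Theorem 3.7.

Let $\bar p=\max\{2,p\}$. We use the standard uniform convexity inequality in $L^p$,

$$
\|G-G'\|^{\bar p}\le C(\|G\|+\|G'\|)^{\bar p-p}\Big(\tfrac12\|G\|^p+\tfrac12\|G'\|^p-\big\|\tfrac{G+G'}2\big\|^p\Big).
$$

Since $\Psi((u_\delta+v)/2)\le I_\delta=\Psi(u_\delta)$, it gives, for $v\in X_\delta$,

$$
\|D_\delta(u_\delta-v)\|_a^{\bar p}\le C\big(\|D_\delta u_\delta\|_a+\|D_\delta v\|_a\big)^{\bar p-p}\big(I_\delta-\Psi(v)\big). \tag{4.2}
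$$

For $v=u_0$, (3.2) and (3.6) show that $\Psi(v)\ge I_0$ and that both norms on the right are at most $(qI_\delta)^{1/p}$. Apply Theorem 3.7. ∎

For large $\theta$ we may take $a_\delta=\mathbf 1_Q$. The second estimate is then an energy-norm error bound $O(\delta^{1/\max\{2,p\}})$ for the nonlocal $p$-Laplacian on a Lipschitz domain. For $p=2$ this is the energy-norm rate of [HST26] with zero exterior data, without the $C^{1,1}$ and $H^2$ hypotheses.

### 4.2 Positive material fractions

Averaging cannot hide oscillations around a characteristic function.

**Lemma 4.2.** *Let $a,a_0\in L^1(Z)$, with $0\le a\le1$ and $a_0\in\{0,1\}$. Then $\|a-a_0\|_1\le5\|M_\delta a-a_0\|_1$.*

*Proof.* Put $J=[-\frac12,\frac12]$, $a_0^\tau(x,z)=a_0(x+\tau\delta z,z)$ and $E=\|M_\delta a-a_0\|_1$. At each $(x,z)$, the difference $a(x+\tau\delta z,z)-a_0(x,z)$ has a sign independent of $\tau$. Therefore

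$$
E=\int_J\|a-a_0^\tau\|_1\,d\tau .
$$

Let $\omega(\tau)=\|a_0^\tau-a_0\|_1$. Integrate the inequality $\omega(\tau-\tau')\le\|a-a_0^\tau\|_1+\|a-a_0^{\tau'}\|_1$ over $J^2$. This gives $\int_{-1}^1(1-|\tau|)\omega(\tau)\,d\tau\le2E$, so $\int_J\omega\le4E$. Finally, $\|a-a_0\|_1\le E+\int_J\omega\le5E$. ∎

Let $u_D$ be the unique maximizer of the Dirichlet objective $\langle f,u\rangle-\frac1p\int_Zw|D_0u|^p$ on $X_0$. Define

$$
Z_*=\{w|D_0u_D|^p>0\},\qquad\theta_*=|Z_*|/|\Omega|\in(0,1].
$$

For $w\equiv1$, $\theta_*$ is the volume fraction of $\{\nabla u_D\ne0\}$. With $j_p(y)=|y|^{p-2}y$, the flux of an optimal pair is

$$
\sigma_\delta=-a_\delta\,j_p(w^{1/p}D_\delta u_\delta),\qquad\delta\ge0 .
$$

**Theorem 4.3 (Convergence of optimal designs and fluxes).** *Let $w$ be a fixed radial kernel, let $\theta_\delta\to\theta\in(0,\infty)$, and put $\varepsilon_\delta=\delta+|\theta_\delta-\theta|$. Let $(a_\delta,u_\delta)$ be optimal for the budget $\theta_\delta$. Constants may depend on all the fixed data.*

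1. *Suppose $\theta<\theta_*$. Let $u_0$ be any optimal local state and $t$ a threshold of $g_0=w|D_0u_0|^p$. Then $t>0$, and $a_0=\mathbf 1_{\{g_0>t\}}$ is the only optimal local occupation. For small $\delta$,*

$$
\|a_\delta-a_0\|_{L^1(Z)}\le\begin{cases}C\varepsilon_\delta^{1/2},&d\ge3,\\ C\varepsilon_\delta^{1/3},&d=2.\end{cases}
$$

2. *Suppose $\theta\ge\theta_*$, and put $u_0=u_D$, $a_0=\mathbf 1_{Z_*}$. The optimal local occupations are exactly the members of $\mathcal A_\theta$ that equal $1$ on $Z_*$. Moreover, $a_\delta\to1$ in $L^1(Z_*)$. If $\theta=\theta_*$, then $a_\delta\to a_0$ in $L^1(Z)$.*

3. *In both cases, $\sigma_\delta\to\sigma_0$ strongly in $L^q(Z)$.*

*Proof.* *Stability.* Let $u_0$ be an optimal local state, with $g_0$, $t$ and $a_0=\mathbf 1_{\{g_0>t\}}$ as above. For $b\in\mathcal A_{\theta'}$, test $c_0(b)$ with $u_0$ and use (3.4). This gives

$$
\int_Z|g_0-t|\,|b-a_0|\le p\big(c_0(b)-I_0(\theta)\big)+t|\Omega|(\theta'-\theta). \tag{4.3}
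$$

By Theorem 3.7 and (3.3), $|I_\delta(\theta_\delta)-I_0(\theta)|\le C\varepsilon_\delta$. Taking $b=M_\delta a_\delta$ and using (4.1), we obtain

$$
\int_Z|g_0-t|\,|M_\delta a_\delta-a_0|\le C\varepsilon_\delta. \tag{4.4}
$$

*Part 1.* The Dirichlet objective never exceeds the objective in (3.1) with $\delta=0$. If $t=0$, the two agree at $u_0$, so $u_0=u_D$. Lemma 3.1 then gives $|Z_*|\le\theta|\Omega|$, a contradiction. Thus $t>0$.

The sphere of directions now supplies a margin condition of the kind used in classification [MT99]. Let $\alpha=1$ for $d\ge3$ and $\alpha=\frac12$ for $d=2$. We claim that

$$
|\{|g_0-t|\le\epsilon t\}|\le C\epsilon^\alpha\qquad(0<\epsilon\le\tfrac12). \tag{4.5}
$$

The set lies in $\Omega\times B$. For fixed $x$ and $|z|$, the function $g_0$ is a constant multiple of $|e\cdot\hat z|^p$ for a unit vector $e$. The condition confines $|e\cdot\hat z|$ to an interval of length at most $C\epsilon$. Under $\nu$, the variable $e\cdot\hat z$ has density $c(1-y^2)^{(d-3)/2}$ on $(-1,1)$. This proves (4.5).

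In particular, $\{g_0=t\}$ is null. So (4.3) with $\theta'=\theta$ forces every optimal local occupation to equal $a_0$. Combining (4.4) and (4.5) gives

$$
\|M_\delta a_\delta-a_0\|_1\le C\epsilon^\alpha+C\varepsilon_\delta/\epsilon .
$$

Choose $\epsilon=\varepsilon_\delta^{1/(1+\alpha)}$ and apply Lemma 4.2.

*Part 2.* If $b=1$ on $Z_*$, then $u_D$ solves the Euler–Lagrange equation for $c_0(b)$. Hence $c_0(b)$ equals the maximum of the Dirichlet objective, which is a lower bound for $I_0(\theta)$. Since $\mathbf 1_{Z_*}\in\mathcal A_\theta$, all such $b\in\mathcal A_\theta$ are optimal, and $u_D$ is an optimal state with threshold $t=0$. The converse follows from (4.3).

By (4.4) and self-adjointness, $\int_Z(M_\delta g_0)(1-a_\delta)\to0$. Since $M_\delta g_0\to g_0$ in $L^1$, we get $\int_Zg_0(1-a_\delta)\to0$. As $Z_*$ has finite measure, $a_\delta\to1$ in $L^1(Z_*)$. If $\theta=\theta_*$, the budget forces the mass of $a_\delta$ outside $Z_*$ to tend to zero.

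*Part 3.* By (2.1) and Lemma 3.2,

$$
\Psi(u_0)\ge\langle f,u_0\rangle-\tfrac1p\mathcal T_{\theta_\delta}(g_0)\ge I_0(\theta)-C\varepsilon_\delta .
$$

So (4.2) gives $\|D_\delta(u_\delta-u_0)\|_a\to0$. Also, $w^{1/p}D_\delta u_0\to w^{1/p}D_0u_0$ in $L^p(Z)$, and $a_\delta\to a_0$ in measure on $\{g_0>0\}$. Therefore

$$
G_\delta:=(a_\delta w)^{1/p}D_\delta u_\delta\to(a_0w)^{1/p}D_0u_0\quad\text{in }L^p(Z).
$$

Finally, $\sigma_\delta=-a_\delta^{1/p}j_p(G_\delta)$, and $j_p:L^p\to L^q$ is continuous. The limit of $j_p(G_\delta)$ vanishes outside $\{g_0>0\}$, so dominated convergence completes the proof. ∎

### 4.3 The sparse endpoint

Let $w\equiv1$ and $\theta_\delta\to0$. We use two facts from [Evg26, Theorem 3.5 and Section 4.1]. The first is that $m_0$ is the least total variation of a vector measure $\mu$ on $\overline\Omega$ with $\operatorname{div}\mu=f$ in $\mathcal D'(\Omega)$. The second, rewritten through (2.2), is

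$$
(\theta_\delta|\Omega|)^{1/p}\,(qI_\delta(\theta_\delta))^{1/q}\to m_0. \tag{4.6}
$$

Let $\Gamma_\delta$ be the image of the measure $(\theta_\delta|\Omega|)^{-1}a_\delta\,dx\,dz$ under $(x,z)\mapsto(x,\hat z)$. Its mass is at most one.

**Proposition 4.4 (Sparse designs).** *Every weak-star cluster point $\Gamma$ of $(\Gamma_\delta)$ is a probability measure on $\Omega\times\mathbb S^{d-1}$. There is a minimal flux $\mu=e|\mu|$ such that the spatial marginal of $\Gamma$ is $|\mu|/m_0$ and $s=\pm e(x)$ for $\Gamma$-a.e. $(x,s)$.*

*Proof.* Let $\varphi\in C_c^\infty(\Omega)$. The identity $c_\delta(a_\delta)=I_\delta$ and homogeneity give $|\langle f,\varphi\rangle|\le(qI_\delta)^{1/q}\|D_\delta\varphi\|_a$. Since $D_\delta\varphi\to D_0\varphi$ uniformly, with supports in a fixed compact set, (4.6) yields

$$
|\langle f,\varphi\rangle|\le m_0\|\nabla\varphi(x)\cdot s\|_{L^p(\Gamma)} .
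$$

Let $\Gamma'$ be the restriction of $\Gamma$ to $\Omega\times\mathbb S^{d-1}$. By Hahn–Banach, there is $\xi\in L^q(\Gamma')$ of norm at most $m_0$ such that the spatial projection $\mu$ of $\xi s\,\Gamma'$ satisfies $\operatorname{div}\mu=f$. Thus

$$
m_0\le|\mu|(\Omega)\le\int|\xi|\,d\Gamma'\le m_0\,\Gamma(\Omega\times\mathbb S^{d-1})^{1/p}\le m_0 .
$$

Equality holds throughout. Hence $\Gamma=\Gamma'$ has mass one, $|\xi|=m_0$, and $\xi s=m_0e(x)$ holds $\Gamma$-a.e. The assertions follow. ∎

The spatial marginal is thus an optimal mass distribution in the sense of Bouchitté and Buttazzo [BB01].

## 5. Discussion

### 5.1 The limiting material

For $w\equiv1$ and $\theta<\theta_*$, the optimal material is void where $|\nabla u_0|^p\le t$. Elsewhere it fills two opposite spherical caps, centred at $\pm\nabla u_0/|\nabla u_0|$, with half-angle $\arccos(t^{1/p}/|\nabla u_0|)$. The cap example of [Evg26, Section 5.3] therefore describes the local structure of the actual limit of optimal designs. For $p=2$, the tensors $d\int_Ba_\delta\,\hat z\otimes\hat z\,dz$ converge in $L^1$ at the rates of Theorem 4.3.

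For a nonconstant radial kernel, a bond is occupied in the limit exactly when $w(z)|\nabla u_0\cdot\hat z|^p>t$. The bond length then survives localization, as anticipated in [Evg26, Section 2.4].

### 5.2 Further questions

Theorem 3.9 gives the order of the error but not its leading coefficient, which should come from a half-space problem. We do not claim that the exponents in Theorem 4.3 are optimal. At the sparse endpoint we identify only cluster points of the designs. Uniqueness of the local state in void regions is not asserted. Finally, the cutoff in Proposition 3.5 uses $p>1$, so the endpoint $p=1$ needs another argument.

## Appendix A. Deformation of Lipschitz domains

The local graph representation of $\partial\Omega$ provides finitely many open balls $U_j$ covering $\partial\Omega$, unit vectors $e_j$, and constants $c_0,\tau_0>0$ such that

$$
x+\tau(e_j+y)\notin\Omega\qquad\text{whenever }x\in2U_j\setminus\Omega,\ |y|\le c_0,\ 0\le\tau\le\tau_0. \tag{A.1}
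$$

Here $2U_j$ is the concentric ball of twice the radius.

**Lemma A.1.** *There is $Y\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ such that, for all small $\epsilon>0$, the map $\mathrm{id}+\epsilon Y$ is a diffeomorphism sending $\mathbb R^d\setminus\Omega$ into $\mathbb R^d\setminus\Omega_\epsilon$.*

*Proof.* Choose $0\le\zeta_j\in C_c^\infty(U_j)$ with $\sum_j\zeta_j\le1$ everywhere and $\sum_j\zeta_j=1$ near $\partial\Omega$. Put $Y=c_0^{-1}\sum_j\zeta_je_j$. For small $\epsilon$, the map $\mathrm{id}+\epsilon Y$ is a diffeomorphism.

Let $x\notin\Omega$ with $\sum_j\zeta_j(x)=1$, and let $|y|\le c_0$. Then

$$
x+\epsilon Y(x)+\frac{\epsilon y}{c_0}=x+\sum_j\frac{\epsilon\zeta_j(x)}{c_0}(e_j+y).
$$

Add the terms one at a time. For small $\epsilon$, (A.1) shows that each partial sum stays outside $\Omega$. So the ball of radius $\epsilon$ about $x+\epsilon Y(x)$ misses $\Omega$.

All other points $x\notin\Omega$ lie at a distance from $\Omega$ bounded below by a positive constant. For them the conclusion is immediate when $\epsilon$ is small. ∎
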